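\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
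\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An elementary proof of the cone conjecture for GHV]{An elementary proof of the cone conjecture for\\ generalized hyperelliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized hyperelliptic varieties are the non-abelian varieties that have an abelian variety as a finite \'etale Galois cover. Monti and Quedo deduced the Kawamata--Morrison cone conjecture for them from the reduction theory of arithmetic groups. We give a short proof in which that theory is replaced by Minkowski's convex body theorem and Dickson's lemma. The case of abelian varieties is proved at the same time.
\end{abstract}

\maketitle

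\section{Introduction}

\subsection{The cone conjecture}
The nef cone of a projective variety governs its morphisms to other projective varieties. It is rational polyhedral for a Fano manifold, but it can be round when the canonical class is numerically trivial. Morrison \cite{Mor} and Kawamata \cite{Kaw} predicted that in the second case polyhedrality is restored once automorphisms are taken into account.

We work over $\bC$. For a smooth projective variety $Y$, write $N^1(Y)$ for the space of real divisor classes modulo numerical equivalence. It contains the ample cone $\Amp(Y)$, the nef cone $\Nef(Y)$, the closed movable cone $\ol{\Mov}(Y)$, and the convex cone $\Eff(Y)$ generated by effective divisors. A superscript $e$ means intersection with $\Eff(Y)$. For a convex cone $C$, the convex hull of the rational points of $\ol C$ is denoted by $C^+$. A cone is \emph{rational polyhedral} if it consists of the nonnegative combinations of finitely many rational vectors.

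\begin{conjecture}[Kawamata--Morrison]\label{conj}
Suppose that $K_Y\equiv 0$.
\begin{enumerate}
\item The action of $\Aut(Y)$ on $\Nef(Y)^e$ has a rational polyhedral fundamental domain. That is, for some rational polyhedral cone $\Pi$ we have $\Nef(Y)^e=\bigcup_{\varphi\in\Aut(Y)}\varphi^*\Pi$, and $\Int\Pi\cap\varphi^*\Int\Pi=\emptyset$ whenever $\varphi^*\neq\mathrm{id}$.
\item The same holds for the action of $\Bir(Y)$ on $\ol{\Mov}(Y)^e$.
\end{enumerate}
\end{conjecture}

The conjecture is a theorem for surfaces; see \cite{Tot} for this result and its history. Prendergast-Smith \cite{PS} proved it for abelian varieties.

\subsection{The cone conjecture for quotients of abelian varieties}
Abelian varieties are among the factors in the Beauville--Bogomolov decomposition \cite{Bea}. Since that decomposition exists only on a finite \'etale cover, one also needs the conjecture for their \'etale quotients, the generalized hyperelliptic varieties (GHV) of Lange \cite{La}. This case is the main result of Monti and Quedo \cite{MQ}, and our purpose is to prove it by elementary means.

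\begin{mainth}\label{main}
Let $Y=X/G$, where $X$ is an abelian variety and $G$ is a finite group acting freely on $X$. Then both parts of Conjecture \ref{conj} hold for $Y$, and
\[
\ol{\Mov}(Y)^e=\Nef(Y)^e=\Nef(Y)^+=\Eff(Y).
\]
In particular, this cone has the same rational points and the same closure as $\Nef(Y)$.
\end{mainth}

In \cite[Theorem 1]{MQ} the chain of equalities ends with $\Nef(Y)^+=\Nef(Y)$. That equality has to be read on rational classes, as above. For real classes it is false in general (Example \ref{ex}), and it holds exactly when $\Nef(Y)$ is rational polyhedral (Remark \ref{rem}).

The proof in \cite{MQ}, like the one in \cite{PS}, uses the classification of real algebras with positive involution to recognize the ample cone as a homogeneous self-dual cone. Vinberg's description of the automorphisms of such cones and Borel's theorem on images of arithmetic groups then make Ash's reduction theorem \cite[Chapter II]{AMRT} applicable. That theorem rests in turn on the theory of Siegel sets. A theorem of Looijenga \cite{Loo} finally yields the fundamental domain. Gachet \cite{Gac} has since treated a much larger class of finite quotients, using the same reduction theory and the Koecher--Vinberg correspondence with Jordan algebras.

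We use none of these results, and we do not assume the conjecture for $X$. From \cite{PS,MQ} we keep the starting point: $\Amp(Y)$ is the cone of positive definite elements in the real span of the ring $R$ of endomorphisms of $X$ commuting with the linear parts of $G$. Two short arguments do the rest. First, Minkowski's convex body theorem shows that the translates of one rational polyhedral cone by the units of $R$ cover $\Amp(Y)$ (Theorem \ref{cover}). Second, we select the lexicographically least point of each $\Aut(Y)$-orbit, and Dickson's lemma shows that the closure of the selected set is rational polyhedral (Proposition \ref{domain}).

Both steps are known in substance, and the contribution of this paper lies in their direct proofs. The first follows Voronoi's method of perfect forms \cite{Vor}, generalized by Koecher \cite{Koe} and formulated with a polyhedron by Ryshkov \cite{Rys}. The closest statement is that of Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite[Theorem 2.4]{BCNS} for orders in simple algebras. They deduce the finiteness of perfect forms from a compactness theorem of Ash \cite{Ash}, and mention Mahler's theorem with reduction theory as another route. We obtain it from Lemma \ref{short} and the pigeonhole argument familiar from the unit theorems of Dirichlet and Hey (see \cite{Kle}). The second step is Looijenga's theorem \cite[Proposition-Definition 4.1, Application 4.14]{Loo}. Our domain is a lexicographic variant of his, in the spirit of Hermite's reduction of quadratic forms. Its construction needs neither the Siegel property nor a linear form with trivial stabilizer.

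Sections \ref{sec.GHV} and \ref{sec.ab} collect standard facts on GHV and on abelian varieties. Section \ref{sec.red} contains the two arguments just described. Section \ref{sec.conj} reduces Theorem \ref{main} to a covering statement, which is verified in Section \ref{sec.proof}.

\section{Generalized hyperelliptic varieties}\label{sec.GHV}

This section compares divisors on a GHV with divisors on its abelian cover.

\begin{definition}
Let $X$ be an abelian variety and $G\le\Aut(X)$ a finite group acting freely. The quotient $Y=X/G$ is a \emph{generalized hyperelliptic variety} if $G\neq1$ and $G$ contains no nontrivial translation.
\end{definition}

The last two conditions will play no role. From now on $\pi\colon X\to Y=X/G$ is any quotient as in Theorem \ref{main}, with $\dim X>0$.

\begin{proposition}\label{basic}
The following hold.
\begin{enumerate}
\item The map $\pi^*\colon N^1(Y)\to N^1(X)^G$ is an isomorphism defined over $\bQ$. A class is ample, nef or effective if and only if its pullback is.
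\item $\Eff(Y)\subset\Nef(Y)^+$.
\item $\Bir(Y)=\Aut(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The identities $\pi_*\pi^*=|G|$ and $\pi^*\pi_*=\sum_{g\in G}g^*$ give the isomorphism and the claim on effective classes. Ampleness and nefness can be tested after pullback by a finite surjective morphism.

(ii) An effective divisor on $X$ is nef, because a general translate of it does not contain a given curve. By (i), every effective divisor on $Y$ has a rational nef class.

(iii) A morphism $\mathbb P^1\to Y$ lifts to the universal cover $\bC^{\dim Y}$, so it is constant. A rational map from a smooth variety to a projective variety without rational curves is a morphism \cite[Corollary 1.5]{KM}. Apply this to a birational self-map of $Y$ and to its inverse.
\end{proof}

\section{Preliminaries on abelian varieties}\label{sec.ab}

We recall the description of divisor classes by endomorphisms, following \cite[Chapters 1, 2, 4 and Sections 5.1--5.2]{BL}.

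Write $X=V/\Lambda$, and let $\End(V)$ be the algebra of $\bR$-linear maps of $V$. The ring $\End(X)$ consists of the $\bC$-linear maps preserving $\Lambda$. It is discrete in $\End(V)$, and we denote its rational and real spans by $\End(X)_\bQ$ and $\End(X)_\bR$. Every $g\in\Aut(X)$ has the form $g(z)=g_0z+g(0)$, with \emph{linear part} $g_0\in\End(X)^\times$.

The N\'eron--Severi group of $X$ is the group of Hermitian forms on $V$ whose imaginary part is integral on $\Lambda$. The ample classes are the positive definite forms. Translations act trivially, and endomorphisms act by pullback of forms.

Fix an ample line bundle $L$ with Hermitian form $h$. Let $a^\dagger$ be the adjoint of $a\in\End(V)$ for the scalar product $\operatorname{Re}h$. Then $\dagger$ preserves $\End(X)_\bQ$, where it is the Rosati involution, and $x\mapsto h(x\,\cdot,\cdot)$ gives an identification, defined over $\bQ$,
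\begin{equation}\label{NS}
N^1(X)=\{x\in\End(X)_\bR : x^\dagger=x\}.
\end{equation}
Under it, $L$ corresponds to $1$ and $\Amp(X)$ to the positive definite elements. Pullback by $r\in\End(X)$ becomes $x\mapsto r^\dagger xr$.

\section{Elementary reduction theory in convex geometry}\label{sec.red}

This section involves no algebraic geometry. Besides basic properties of convex sets, it uses three classical facts.
\begin{itemize}
\item \emph{Minkowski's theorem} \cite[Chapter III]{Cas}. Given a lattice of covolume $1$ in $\bR^k$, a convex set symmetric about $0$ that contains no nonzero lattice point has volume at most $2^k$.
\item \emph{The Farkas--Minkowski--Weyl theorem} \cite[Chapter 7]{Sch}. A finitely generated cone equals its double dual. A cone is rational polyhedral if and only if it is defined by finitely many weak homogeneous linear inequalities with rational coefficients.
\item \emph{Dickson's lemma} \cite{Dic}. Every set $E\subset\bZ_{\ge0}^k$ has a finite subset $E_0$ such that each element of $E$ is coordinatewise at least some element of $E_0$.
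\end{itemize}

\subsection{Covering the positive cone}\label{sec.cover}
Let $V\neq0$ be a Euclidean space and $\dagger$ the adjoint on $\End(V)$. Put $\langle a,b\rangle=\tr(a^\dagger b)$. The associated norm satisfies $\|ab\|\le\|a\|\,\|b\|$. Let $R\subset\End(V)$ be a discrete subring containing $1$ whose real span $A$ is stable under $\dagger$. Set
\[
N=\{x\in A: x^\dagger=x\},\qquad C=\{x\in N: x\text{ is positive definite}\}.
\]
The closure $\ol C$ consists of the positive semidefinite elements of $N$.

\begin{theorem}\label{cover}
There is a finite set $F\subset R$ such that the cone $\Sigma_0$ generated by the elements $r^\dagger r$, $r\in F$, satisfies $C\subset\bigcup_{u\in R^\times}u^\dagger\Sigma_0u$.
\end{theorem}

To $y\in N$ attach the quadratic form $q_y(a)=\langle a^\dagger a,y\rangle=\tr(aya^\dagger)$ on $A$. If $y\in\ol C$, then $q_y(a)=\|ay^{1/2}\|^2$. Consider the closed convex set
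\[
P=\{y\in\ol C: q_y(r)\ge1\text{ for all }r\in R\setminus\{0\}\}.
\]
It contains the large multiples of $1$, since $R$ is discrete. We call its extreme points \emph{perfect}. If $x\in C$ has least eigenvalue $\lambda$, then $\langle x,y\rangle\ge\lambda\tr y\ge\lambda\|y\|$ for $y\in\ol C$. Hence
\begin{equation}\label{proper}
\{y\in P:\langle x,y\rangle\le t\}\ \text{ is compact for all }x\in C,\ t\in\bR.
\end{equation}
Normalize the volume on $A$ so that the lattice $R$ has covolume $1$. Minkowski's theorem gives
\begin{equation}\label{mink}
\vol\{a\in A:q_y(a)<1\}\le2^{\dim A}\qquad\text{for all }y\in P.
\end{equation}

It follows that $P\subset C$. Indeed, suppose that $y\in P$ is singular. The orthogonal projection $e$ onto $\ker y$ is a polynomial in $y$, hence a nonzero element of $A$. The nonempty open set in \eqref{mink} is invariant under translation by $\bR e$, so its volume is infinite, a contradiction.

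For $y\in P$ the form $q_y$ is therefore positive definite, and $M(y)=\{r\in R:q_y(r)=1\}$ is finite. Let $\sigma_y$ be the cone generated by the elements $r^\dagger r$ with $r\in M(y)$; it is $\{0\}$ if $M(y)$ is empty.

\begin{lemma}\label{perfect}
The following hold.
\begin{enumerate}
\item A compact subset of $P$ contains only finitely many perfect points.
\item If $y$ is perfect, then $\sigma_y$ spans $N$.
\item Every $x\in C$ lies in $\sigma_y$ for some perfect $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y\in P$. For $z\in N$ near $y$ we have $z-y/2\in C$. Then $z\in C$, and $q_z(r)\ge1$ whenever $q_y(r)\ge2$. The finitely many $r\in R$ with $1<q_y(r)<2$ also satisfy $q_z(r)\ge1$ for $z$ near $y$. So only the conditions coming from $M(y)$ matter, and on an open neighbourhood of $y$ the set $P$ coincides with
\[
y+\sigma_y^\vee,\qquad\text{where }\ \sigma_y^\vee=\{w\in N:\langle s,w\rangle\ge0\text{ for all }s\in\sigma_y\}.
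\]
As $\sigma_y^\vee$ is a cone, this neighbourhood contains no extreme point of $P$ except possibly $y$. This proves (i). If $w\ne0$ is orthogonal to $\sigma_y$, then $y\pm\varepsilon w\in P$ for small $\varepsilon$, which proves (ii).

For (iii), the points of $P$ minimizing $\langle x,\cdot\rangle$ form a nonempty compact face, by \eqref{proper}. An extreme point $y$ of this face is perfect. Minimality gives $\langle x,w\rangle\ge0$ for all $w\in\sigma_y^\vee$, so $x\in\sigma_y^{\vee\vee}=\sigma_y$.
\end{proof}

\begin{lemma}\label{short}
There is a constant $c>0$ such that, for every perfect $y$, some $a\in R$ satisfies $\det a\neq0$ and $\|ay^{1/2}\|\le c$.
\end{lemma}

\begin{proof}
Put $d=\dim N$ and $\ell=\dim V$. Fix a $\bZ$-basis of $R$, and let $S\subset R$ be the finite set of elements with all coordinates in $\{0,1,\dots,\ell\}$. By Lemma \ref{perfect}(ii) we can write $1=\sum_{i=1}^d\lambda_ir_i^\dagger r_i$ with $r_i\in M(y)$ and $\lambda_i\in\bR$. The polynomial function
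\[
A^d\longrightarrow\bR,\qquad(s_1,\dots,s_d)\longmapsto\det(s_1r_1+\dots+s_dr_d)
\]
has degree at most $\ell$ and takes the value $1$ at $s_i=\lambda_ir_i^\dagger$. It therefore cannot vanish on all of $S^d$, which is a grid with $\ell+1$ values in each coordinate. Choose $s_i\in S$ such that $a=\sum_is_ir_i$ has nonzero determinant. Since $\|r_iy^{1/2}\|=1$, we may take $c=d\max_{s\in S}\|s\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For $u\in R^\times$ we have $q_{uyu^\dagger}(r)=q_y(ru)$. Thus $y\mapsto uyu^\dagger$ preserves $P$ and its perfect points, and
\begin{equation}\label{equiv}
\sigma_y=u^\dagger\,\sigma_{uyu^\dagger}\,u.
\end{equation}
We show that the perfect points form finitely many orbits.

Let $y$ be perfect, take $a$ as in Lemma \ref{short}, and let $B=\{b\in A:\|b\|<1/c\}$. Then $q_y<1$ on $Ba$. Right multiplication by $a$ multiplies volumes by $[R:Ra]$, so \eqref{mink} gives
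\[
[R:Ra]\,\vol(B)\le2^{\dim A}.
\]
Hence there is an integer $k\ge1$, independent of $y$, with $kR\subset Ra\subset R$. Equivalently, $R\subset Ra^{-1}\subset k^{-1}R$. As $y$ varies, the lattice $Ra^{-1}$ thus takes finitely many values, say $Ra_1^{-1},\dots,Ra_n^{-1}$ with $a_j\in R$.

If $Ra^{-1}=Ra_j^{-1}$, then $u=a_j^{-1}a$ satisfies $Ru=R$, so $u\in R^\times$. Moreover
\[
\langle a_j^\dagger a_j,\,uyu^\dagger\rangle=q_y(a_ju)=q_y(a)\le c^2.
\]
Since $a_j^\dagger a_j\in C$, it follows from \eqref{proper} and Lemma \ref{perfect}(i) that $uyu^\dagger$ lies in a finite set $Z$ of perfect points that does not depend on $y$. By Lemma \ref{perfect}(iii) and \eqref{equiv}, the set $F=\bigcup_{z\in Z}M(z)$ has the required property.
\end{proof}

\subsection{From a covering to a fundamental domain}
In this subsection $N$ is any real vector space of finite dimension $d$ with a lattice $N_\bZ$, and $C\subset N$ is a nonempty open convex cone whose closure contains no line.

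\begin{proposition}[Looijenga]\label{domain}
Let $\Gamma\le\GL(N_\bZ)$ preserve $C$, and let $\Sigma\subset\ol C$ be a rational polyhedral cone with $C\subset\Gamma\cdot\Sigma$. Then $\Gamma\cdot\Sigma=C^+$, and the action of $\Gamma$ on $C^+$ has a rational polyhedral fundamental domain.
\end{proposition}

\begin{proof}
The dual cone of $\ol C$ has nonempty interior, so it contains $d$ independent integral linear forms. Use them as coordinates on $N$. Then $\ol C\cap N_\bZ\subset\bZ_{\ge0}^d$. Let $\preceq$ be the lexicographic order in these coordinates. It is a total order compatible with sums and with multiplication by positive scalars. Therefore
\[
D=\{x\in C^+: x\preceq\gamma x\text{ for all }\gamma\in\Gamma\}
\]
is a convex cone meeting each orbit at most once.

Let $T$ be a cone generated by $x_1,\dots,x_k\in\ol C\cap N_\bZ$. Dickson's lemma, applied to the vectors $(\gamma x_1,\dots,\gamma x_k)\in\bZ_{\ge0}^{dk}$, gives a finite set $\Phi_T\subset\Gamma$ with the following property: for each $\gamma\in\Gamma$, some $\phi\in\Phi_T$ satisfies $\phi x_i\preceq\gamma x_i$ for all $i$. Then $\phi x\preceq\gamma x$ for all $x\in T$. Consequently
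\begin{equation}\label{least}
\text{for $x\in T$, the orbit $\Gamma x$ has a least element, and it lies in $\Phi_T\,x$.}
\end{equation}
Every point of $C^+$ lies in such a cone $T$, so $\Gamma\cdot D=C^+$. In particular $D\cap C\neq\emptyset$.

Put $\Phi=\Phi_\Sigma$. Every orbit in $C$ meets $\Sigma$, so \eqref{least} shows that $D\cap C$ lies in the closed set $\Phi\cdot\Sigma$. If $x\in D$ and $z\in D\cap C$, then $x+tz\in D\cap C$ for all $t>0$. Letting $t\to0$, we get
\[
\Pi:=\ol D\subset\Phi\cdot\Sigma\subset C^+.
\]
Hence $\Gamma\cdot\Pi=\Gamma\cdot\Sigma=C^+$. Using \eqref{least} again,
\[
D=\bigcup_{\phi\in\Phi}\phi\,\{x\in\Sigma:\phi x\preceq\psi x\text{ for all }\psi\in\Phi\}.
\]
By the definition of $\preceq$, each set in braces is a finite union of subsets of $\Sigma$ cut out by finitely many rational homogeneous linear equations and strict inequalities. If such a subset is nonempty, its closure is obtained by making the inequalities weak. So $\Pi$ is a finite union of rational polyhedral cones. Being a convex cone, it is generated by all their generators together, and is itself rational polyhedral.

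Finally, $\Int\Pi\subset D$ because $D$ is convex. If $x$ and $\gamma x$ both lie in $\Int\Pi$, then $\gamma x=x$. Thus $\gamma$ fixes the open set $\Int\Pi\cap\gamma^{-1}\Int\Pi$ pointwise, and this set is empty unless $\gamma=1$.
\end{proof}

\section{The cone conjecture for GHV}\label{sec.conj}

All the assertions of Theorem \ref{main} now follow from a single covering property.

\begin{proposition}\label{criterion}
Suppose that a cone $\Sigma\subset N^1(Y)$, generated by finitely many rational effective classes, satisfies $\Amp(Y)\subset\Aut(Y)\cdot\Sigma$. Then Theorem \ref{main} holds for $Y$.
\end{proposition}

\begin{proof}
By Proposition \ref{basic}(ii) we have $\Sigma\subset\Nef(Y)$. Apply Proposition \ref{domain} to $C=\Amp(Y)$, the lattice of integral classes, and $\Gamma=\{\varphi^*:\varphi\in\Aut(Y)\}$. It gives a rational polyhedral fundamental domain on $\Nef(Y)^+$, and it shows that
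\[
\Nef(Y)^+=\Gamma\cdot\Sigma\subset\Eff(Y)\subset\Nef(Y)^+.
\]
Since $\Eff(Y)\subset\Nef(Y)\subset\ol{\Mov}(Y)$, the cones $\Nef(Y)^e$ and $\ol{\Mov}(Y)^e$ also equal $\Eff(Y)$. This proves the equalities and part (i) of Conjecture \ref{conj}. Part (ii) is then the same statement, by Proposition \ref{basic}(iii).
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

It remains to construct $\Sigma$. We apply Theorem \ref{cover} to a ring of endomorphisms of $X$ and check that enough of its units descend to $Y$.

\subsection{The $G$-invariant algebra and the ample cone}
In Section \ref{sec.ab}, take for $L$ the pullback of a very ample line bundle on $Y$. It is ample, globally generated and $G$-invariant. Invariance means that $g_0^\dagger g_0=1$ for all $g\in G$. Put
\[
R=\{r\in\End(X): rg_0=g_0r\text{ for all }g\in G\}.
\]

\begin{lemma}\label{dictionary}
The ring $R$ satisfies the hypotheses of Section \ref{sec.cover} for the Euclidean space $(V,\operatorname{Re}h)$. Under $\pi^*$ and \eqref{NS} we have $N^1(Y)=N$ and $\Amp(Y)=C$. For every $r\in R$, the element $r^\dagger r$ is a rational effective class on $Y$.
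\end{lemma}

\begin{proof}
The ring $R$ is discrete and contains $1$. Commuting with $g_0$ is a rational linear condition, so the real span $A$ of $R$ is the commutant of the linear parts in $\End(X)_\bR$. It is stable under $\dagger$ because $g_0^\dagger=g_0^{-1}$. An element $g\in G$ acts on $N^1(X)$ by $x\mapsto g_0^{-1}xg_0$, so $N^1(X)^G=N$. Finally, $r^\dagger r\in N$ is the class of the globally generated line bundle $r^*L$. Now apply Proposition \ref{basic}(i).
\end{proof}

\subsection{Action of the units}
A unit of $R$ commutes with the linear parts of $G$, but not necessarily with $G$. A congruence condition takes care of the translation parts.

\begin{lemma}\label{descend}
There is a subgroup $U\le R^\times$ of finite index such that, for every $u\in U$, the map $x\mapsto u^\dagger xu$ on $N^1(Y)$ is induced by an automorphism of $Y$.
\end{lemma}

\begin{proof}
Let $m=|G|$, and choose $p\in X$ with $mp=\sum_{f\in G}f(0)$. For $g\in G$,
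\[
m\,g(p)=g_0(mp)+m\,g(0)=\sum_{f\in G}g(f(0))=mp.
\]
Move the origin of $X$ to $p$. This does not change $V$, $\Lambda$ or the linear parts, and now every $g(0)$ is an $m$-torsion point. Let $U$ be the kernel of the homomorphism from $R^\times$ to the finite group $(R/mR)^\times$. An element $u\in U$ fixes all $m$-torsion points, so
\[
u(g(z))=g_0uz+g(0)=g(uz)\qquad\text{for all }g\in G,\ z\in X.
\]
Hence $u$ descends to an automorphism of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $F\subset R$ from Theorem \ref{cover} and $U$ from Lemma \ref{descend}, and write $R^\times=v_1U\cup\dots\cup v_nU$. Let $\Sigma$ be the cone generated by the finitely many classes $(rv_i)^\dagger(rv_i)$, with $r\in F$ and $1\le i\le n$. These classes are rational and effective by Lemma \ref{dictionary}. Since $\Sigma$ contains every $v_i^\dagger\Sigma_0v_i$, we have
\[
\Amp(Y)\subset\bigcup_{u\in R^\times}u^\dagger\Sigma_0u\subset\bigcup_{u\in U}u^\dagger\Sigma u\subset\Aut(Y)\cdot\Sigma.
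\]
Proposition \ref{criterion} completes the proof.
\end{proof}

\subsection{Irrational nef classes}
We close by explaining why the closed cone $\Nef(Y)$ cannot be added to the equalities of Theorem \ref{main}.

\begin{example}\label{ex}
Let $X=(\bC/\bZ[i])^3$, and let $G$ be generated by the free involution
\[
(z_1,z_2,z_3)\longmapsto(z_1+\tfrac12,\,-z_2,\,-z_3).
\]
Here $N^1(X)$ is the space of all Hermitian forms on $\bC^3$, and the rational classes are those with coefficients in $\bQ(i)$. The form $x=|z_2-\sqrt2\,z_3|^2$ is invariant and positive semidefinite, so it is a nef class on the GHV $Y=X/G$. Suppose that $x$ is a positive combination of nonzero rational nef classes. Each of them vanishes on the hyperplane $z_2=\sqrt2\,z_3$, and is therefore a multiple of $x$. But no nonzero multiple of $x$ is rational. Hence $x\notin\Nef(Y)^+$.
\end{example}

\begin{remark}\label{rem}
In general, $\Nef(Y)^+=\Nef(Y)$ if and only if $\Nef(Y)$ is rational polyhedral. One direction is clear. For the other, suppose that $C^+=\ol C$. Then every extremal ray of $\ol C$ is rational, so there are at most countably many. By the spectral theorem, each is spanned by an orthogonal projection $e\in A$. For $a\in A$, the elements $\exp(ta)\,e\,\exp(ta)^\dagger$, $t\in\bR$, span a continuous family of extremal rays, which must be constant. So $e(V)$ is stable under $A$. As $A$ is stable under $\dagger$, the projection $e$ is central in $A$. A set of commuting projections is simultaneously diagonalizable, hence finite. Thus $\ol C$ has finitely many extremal rays, all rational.
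\end{remark}

\end{document}
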